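\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{cor*}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{On the Global Geometry of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern--Moser chains play the role of geodesics in CR geometry, but on a
compact manifold they may be incomplete and they may fail to join two
given points. This paper studies the chains of compact strictly
pseudoconvex CR manifolds without any assumption on curvature, topology
or symmetry.

We prove that almost every chain is complete and recurrent, although the
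space of directions has infinite volume. From this we deduce generic
versions of the theorems of Hopf--Rinow and Lyusternik--Fet. For a
$C^5$--open and $C^5$--dense set of compact connected strictly
pseudoconvex hypersurfaces, any two points are joined by a chain and
there are closed chains.

Connectivity does not always hold, even on convex boundaries. There are
real analytic domains, arbitrarily $C^3$--close to the ball, for which
only an arbitrarily small proportion of the pairs of boundary points is
joined by a chain. Moreover, in each indefinite signature there is a
compact CR manifold on which almost every chain is incomplete.
\end{abstract}

\maketitle

\section{Introduction}
A Levi non--degenerate CR manifold $M$ carries a distinguished curve,
called a \textit{chain}, in each direction transverse to its contact
distribution. Chern and Moser (\cite{CM}) proposed to view these curves
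as the geodesics of CR geometry. The local side of this analogy is well
understood. \v Cap and \v Z\'adn\'\i k (\cite{CZ}) treat the chains as a
path geometry on the space $\mathcal P_0TM$ of transverse directions and
recover the CR structure from its Cartan curvature, which reproves a
theorem of Cheng (\cite{Cheng}). In the strictly pseudoconvex case,
nearby points are joined by a chain, see \cite{Jac,Koch}.

Much less is known globally. On a compact connected Riemannian manifold,
geodesics are complete and almost all of them are recurrent, any two
points are joined by a geodesic, and there is a closed geodesic. In
contrast, Fefferman (\cite{Fef}) found chains which spiral into a point,
and Burns and Shnider (\cite{BS}) found a CR structure on
$S^1\times S^{2n}$ with two points that are not joined by a chain. The
main positive result is due to Cheng, Marugame, Matveev and Montgomery
(\cite{CMMM}). They show that chains are the geodesics of a Kropina
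metric, and they prove connectivity if there is a pseudo--Einstein
contact form of positive scalar curvature. For positive Kropina metrics,
closed geodesics are obtained in \cite{CGMS} from a nontrivial
fundamental group or from a symmetry. Homogeneous examples are
integrated in \cite{CaMo,Maeda}. The aim of this paper is to find out
what remains true for a general compact strictly pseudoconvex manifold.

We first show that almost every chain is complete and recurrent (Theorem
\ref{3.4}). In particular, Fefferman's spirals have measure zero. The
chains define a volume preserving flow on $\mathcal P_0TM$, but the
volume is infinite, so Poincar\'e's recurrence theorem does not apply.
Close to the contact distribution, a chain is a small circle which
drifts slowly. We use the action of this circle, an adiabatic invariant
in the sense of Kruskal (\cite{Kruskal}, see also \cite{BuSq}), to show
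that the flux to infinity vanishes. Flux arguments for the improbability
of escape are known from celestial mechanics, see \cite{FK}. Here the
difficulty is that the available bounds on the flux through the obvious
hypersurfaces grow, so the hypersurfaces have to be adapted to the
invariant.

The main result, Theorem \ref{4.3}, concerns compact connected strictly
pseudoconvex hypersurfaces in a complex manifold. For an open and dense
set of these, \textit{any} two points are joined by a chain, and the
closed chains come within a prescribed distance of every point. The
topology is the $C^5$ topology, and five is the number of derivatives of
a defining function which enter the chain equation. Recurrence provides
closed curves through two given points which almost solve this equation.
We surround finitely many of them by tubes and perturb the hypersurface
so that minimizers are repelled by the walls of the tubes. The tubes have
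to cover the manifold, so their walls cross each other many times. The
point of the proof is to treat all of them with one small perturbation.
The passage from recurrence to approximate solutions is a standard idea
in control theory (\cite{Bonnard}), and the maximum principle for tubes
goes back to Hartman (\cite{Hartman}). For a single Riemannian geodesic,
a closing lemma in the corresponding topology is due to Rifford
(\cite{Rifford}).

Finally, we show that the restrictions in these results are needed.
There are real analytic strictly convex domains for which most pairs of
boundary points are not joined by a chain (Theorem \ref{5.1}). To our
knowledge, these are the first simply connected examples. Hypersurfaces
on which connectivity fails are in fact $C^3$--dense, while they are
nowhere dense in the $C^5$ topology. For indefinite Levi forms, almost
every chain may be incomplete (Theorem \ref{5.3}).

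Two questions are not settled here. We do not know whether density in
Theorem \ref{4.3} holds in $C^k$ for $k>5$, nor whether every compact
strictly pseudoconvex CR manifold has a closed chain.

\section{Chains as a Hamiltonian system}\label{2}
In this section, we collect the facts on the chain equation that we
need. All structures are smooth. Except in \ref{5.3}, $(M,H,J)$ is a
strictly pseudoconvex CR manifold of dimension $2n+1\geq3$.

\subsection{The variational principle}\label{2.1}
Fix a contact form $\theta$ such that
$\langle\xi,\eta\rangle:=d\theta(\xi,J\eta)$ is positive definite on
$H$. Let $T$ be the Reeb field and write tangent vectors as
$\xi=\xi_H+\theta(\xi)T$. We extend the metric to $TM$ by declaring $T$
to be a unit normal of $H$.

A nowhere vanishing local section of the canonical bundle can be written
as $\theta\wedge\theta^1\wedge\dots\wedge\theta^n$ for an admissible
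coframe, with
$d\theta=ih_{\alpha\bar\gamma}\theta^\alpha\wedge\theta^{\bar\gamma}$.
Let $\omega_\alpha{}^\gamma$ be the Tanaka--Webster connection forms and
$R$ the scalar curvature, and put
$$
\beta^\circ:=\tfrac{2}{n+2}\big(i\omega_\alpha{}^\alpha-
\tfrac i2h^{\alpha\bar\gamma}dh_{\alpha\bar\gamma}\big),\qquad
\beta:=\beta^\circ-bR\theta,\qquad b:=\tfrac1{(n+1)(n+2)}.
$$
These forms depend only on $\theta$ and the section. Changing the
section adds a closed form, so $d\beta$ is globally defined.

Chains are the projections of the non--vertical null geodesics of the
Fefferman metric, see \cite{Fef,BDS}. By Lee's formula for this metric
\cite[Theorem 5.1]{Lee} and \cite[Theorem 4.2]{CMMM}, they are exactly
the extremals of the parametrization invariant Lagrangian
\begin{equation}\label{F}
F(\xi):=\frac{|\xi_H|^2}{2\theta(\xi)}+\beta(\xi),\qquad\theta(\xi)>0.
\end{equation}

\subsection{The chain flow}\label{2.2}
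We parametrize transverse curves so that $\gamma'=T+u$ with $u\in H$.
This identifies $\mathcal P_0TM$ with the total space $W$ of
$\pi:H\to M$, and $u$ is a lift of $\gamma$ to $W$. On $W$ consider the
forms
$$
\lambda:=\langle u,\pi_*(\ )\rangle-\tfrac12|u|^2\theta,\qquad
\Om:=d\lambda+d\beta.
$$
The fibre derivative of $F$ is $\lambda+\beta$. Hence the first variation
of $\int F$ is the integral of $-\Om(u',\ )$, where $u'$ is the velocity
of the lift. If a vector field $S$ on $M$ preserves $F$, then
$(\lambda+\beta)(S)$ is constant along chains.

Take a local orthonormal coframe $e^a$ of $H$ in which $J$ is constant,
with $e^a(T)=0$. Then $\lambda=\sum u_ae^a-\frac12|u|^2\theta$. The form
$\Om(u',\ )$ annihilates $u'$ and all vertical vectors, and on $H$ it
equals $\langle c,\ \rangle$, where
\begin{equation}\label{c}
c=\dot u-\tfrac12|u|^2Ju-P(x,u),\qquad
\langle P(x,u),\xi\rangle:=-\big(\textstyle\sum u_ade^a+d\beta\big)(T+u,\xi).
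\end{equation}
We call $c$ the \textit{deviation} of $\gamma$. Note that $P$ is a
polynomial of degree at most two in $u$. The chain equation $c=0$ defines
a vector field $X$ on $W$ with $i_X\Om=0$ and $\theta(X)=1$. It spans the
line subbundle which defines the path geometry in \cite{CZ}.

The form $\vol:=\theta\wedge\Om^{2n}$ is a constant multiple of
$\theta\wedge(d\theta)^n\wedge du_1\wedge\dots\wedge du_{2n}$. Since
$i_X\vol=\Om^{2n}$ is closed, the local flow $\varphi_t$ of $X$ preserves
$\vol$.

A direction $w\in W$, or its chain, is called \textit{complete} if
$\varphi_t(w)$ is defined for all $t\in\R$. It is called
\textit{recurrent} if in addition $\varphi_t(w)$ accumulates at $w$ both
for $t\to\infty$ and for $t\to-\infty$. For compact $M$ these notions do
not depend on $\theta$.

\subsection{Hypersurfaces}\label{2.3}
Let $M=\{\rho=0\}$ be a compact hypersurface in a complex manifold, with
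$\theta=\operatorname{Im}\partial\rho$. Fix a tubular neighborhood with
projection $\operatorname{pr}$ onto $M$. Nearby hypersurfaces have the
form
$$
M_\Phi:=\{\rho+\Phi\circ\operatorname{pr}=0\},\qquad\Phi\in C^\infty(M),
$$
and the $C^k$ topology on hypersurfaces is the one on the functions
$\Phi$. We identify $M_\Phi$ with $M$ via $\operatorname{pr}$ and write
$\theta_\Phi$, $R_\Phi$ and $F_\Phi$ for the objects obtained from this
defining function. The section of the canonical bundle is always the
restriction of a fixed ambient $(n+1,0)$--form, which has no zeros in the
region under consideration.

The contact form depends on the 1--jet of $\Phi$, the Levi form and the
Reeb field on the 2--jet, and $\beta^\circ$ on the 3--jet. Thus
\begin{equation}\label{FPhi}
F_\Phi=G_\Phi-bR_\Phi\theta_\Phi,
\end{equation}
where $G_\Phi(\xi)$ is a smooth function of $\xi$ and the 3--jet of
$\Phi$. Let $D$ be a fourth order operator on $M$ with principal symbol
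$\frac14|\xi|_H^4$, where $|\xi|_H$ is the norm of the restriction of
the covector $\xi$ to $H$.

\begin{lemma*}
The function $R_\Phi$ depends smoothly on the 4--jet of $\Phi$, and the
following hold uniformly on $M$.

\noindent
(1) If $\Phi\to0$ in $C^3$ with bounded $C^4$ norm, then
$R_\Phi=R_0-D\Phi+o(1)$.

\noindent
(2) If $\Phi\to0$ in $C^4$ with bounded $C^5$ norm, then
$dR_\Phi=dR_0-d(D\Phi)+o(1)$.
\end{lemma*}
\begin{proof}
In holomorphic coordinates, let $\mathcal J[\rho]$ be minus the
determinant of the complex Hessian of $\rho$ bordered by $\rho$,
$\rho_j$ and $\rho_{\bar k}$. By \cite[Theorem 1.1]{LL}, the Webster
Ricci tensor is the restriction of
$-\partial\bar\partial\log\mathcal J[\rho]$ to $T^{1,0}M$, plus a term
depending only on the 2--jet of $\rho$. On $M$, the derivative of
$\log\mathcal J[\rho]$ with respect to the complex Hessian is the inverse
Levi form. So $R$ is affine in the fourth derivatives of $\rho$, with
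leading part
$-h^{\alpha\bar\gamma}h^{\mu\bar\nu}\rho_{\alpha\bar\gamma\mu\bar\nu}$.
Since $h^{\alpha\bar\gamma}\xi_\alpha\xi_{\bar\gamma}=\frac12|\xi|_H^2$,
both claims follow.
\end{proof}

\section{Recurrence}\label{3}
In this section $M$ is compact. Integrability of $J$ and the specific
form of $\beta$ play no role. We only use that $J$ is compatible with
$d\theta$ and that $B:=d\beta$ is a closed two--form on $M$.

\subsection{The flow near the contact distribution}\label{3.1}
Put $s:=1/|u|$ and $v:=su$. This identifies $\{|u|>1\}\subset W$ with
$SH\times(0,1)$, where $SH$ is the unit sphere bundle of $H$. We add the
boundary $s=0$ and work with germs along it.

Let $\V_k$ consist of the products of $s^k$ with smooth vector fields
tangent to the boundary. Let $\A_k$ consist of the forms
$s^k(\alpha+\alpha'\wedge\frac{ds}s)$ with $\alpha$ and $\alpha'$ smooth
up to the boundary. Then
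$$
[\V_j,\V_k]\subset\V_{j+k},\qquad d\A_k\subset\A_k,\qquad
i_V\A_k\subset\A_{j+k}\quad\text{for }V\in\V_j.
$$
A field in $\V_1$ has a time one flow near the boundary. This flow fixes
the boundary pointwise and preserves all these spaces. Note that
$\lambda,\Om\in\A_{-2}$.

Let $Y_0$ be the generator of the circle action $\psi_t(v,s)=(e^{tJ}v,s)$.
By \eqref{c}, we have $\dot s=-s^2\langle v,P(x,v/s)\rangle$, which is
smooth up to the boundary, and
$\dot v=\frac12s^{-2}Jv+sP(x,v/s)+(\dot s/s)v$. Hence the field
$Y:=2s^2X$ satisfies
\begin{equation}\label{Y}
Y=Y_0+Z,\qquad Z\in\V_1,\qquad\pi_*Z=2sv+2s^2T.
\end{equation}

We denote averages over the circle action by a bar. On tensors of
average zero, the Lie derivative $\mathcal L_{Y_0}$ has the inverse
$\alpha\mapsto\frac1{2\pi}\int_0^{2\pi}t\,\psi_t^*\alpha\,dt$. This
inverse preserves each $\V_k$ and each $\A_k$.

\subsection{The adiabatic invariant}\label{3.2}
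The next result is a version of Kruskal's theorem. The essential
additional fact is that the invariant is constant on the boundary. Norms
refer to a metric which is smooth up to the boundary.

\begin{prop*}
For each $K>0$ there are a diffeomorphism $\Psi$, defined near the
boundary and fixing it pointwise, and a $Y_0$--invariant function $h$,
smooth up to the boundary, such that
$$
h|_{s=0}=1,\qquad i_{Y_0}\Psi^*\Om=-dh+O(s^K).
$$
\end{prop*}
\begin{proof}
We first normalize $Y$. Suppose that $Y$ is the sum of $Y_0$, an
invariant field in $\V_1$, and a field $Z_j\in\V_j$ with $j\geq1$. Solve
$[Y_0,V]=Z_j-\bar Z_j$ with $V\in\V_j$. The time one flow of $V$ pulls
$Y$ back to $Y-[Y_0,V]$ modulo $\V_{j+1}$. So we have replaced $Z_j$ by
$\bar Z_j$ up to an element of $\V_{j+1}$. Fix an integer $k\geq K+3$.
Starting from \eqref{Y} and composing $k-1$ such flows, we obtain $\Psi$
with
$$
\Psi^*Y=Y_0+Z'+Z'',\qquad Z'\text{ invariant},\quad
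Z'-\bar Z\in\V_2,\quad Z''\in\V_k.
$$

Next we show that $\tilde\Om:=\Psi^*\Om$ is almost invariant. From
$i_Y\Om=0$ we get $i_{Y_0+Z'}\tilde\Om\in\A_{k-2}$. Since $Y_0+Z'$ is
invariant, the same holds for the average of $\tilde\Om$, and hence for
the difference $\Om'$ between $\tilde\Om$ and its average. As $\Om'$ is
closed, we obtain
$$
\mathcal L_{Y_0}\Om'+\mathcal L_{Z'}\Om'\in\A_{k-2}.
$$
If $\Om'\in\A_j$ with $j<k-2$, this gives
$\mathcal L_{Y_0}\Om'\in\A_{j+1}$. Since $\Om'$ has average zero, it
then lies in $\A_{j+1}$. By induction, $\Om'\in\A_{k-2}$, so
$\Om'=O(s^K)$.

The homotopy formula for the flows which make up $\Psi$ shows that
$\Psi^*\pi^*B=\pi^*B+d\alpha$ with $\alpha\in\A_1$. Let $\lambda'$ be the
average of $\Psi^*\lambda+\alpha$ and put $h:=\lambda'(Y_0)$. The average
of $\tilde\Om$ is $d\lambda'+\pi^*B$, and its contraction with $Y_0$ is
$-dh$. This proves the second claim.

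By construction $s^2h$ is smooth, so it remains to show that $h=1+O(s)$.
Up to $O(s)$, the value of $2\pi h$ at $(v,s)$ is the integral of
$\lambda$ over the closed curve $t\mapsto\Psi(e^{tJ}v,s)$. The velocity
of this curve is $Y-\Psi_*(Z'+Z'')$. The leading term $2sv$ of $\pi_*Z$
has average zero, so $\Psi_*(Z'+Z'')$ projects to a vector of size
$O(s^2)$ on $M$. Hence in a local unitary frame the projection $x(t)$ of
the curve satisfies
$$
x'(t)=2se^{tJ}v+O(s^2),
$$
while $u(t)=s^{-1}e^{tJ}v+O(1)$. In particular,
$\oint\langle u,x'\rangle dt=4\pi+O(s)$ and $\theta(x')=O(s^2)$. To
leading order, $x(t)$ is a positively oriented circle of radius $2s$ in
a complex line, so $\oint\theta=4\pi s^2+O(s^3)$ by Stokes' theorem.
Therefore
$$
\oint\lambda=4\pi-\tfrac1{2s^2}\cdot4\pi s^2+O(s)=2\pi+O(s).\qedhere
$$
\end{proof}

\subsection{The flux to infinity}\label{3.3}
For a function $\chi$ on $W$ we have $(X\chi)\vol=d\chi\wedge\Om^{2n}$.
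The integral of the absolute value of this form is the average total
flux through the level sets of $\chi$.

\begin{prop*}
Given a compact subset of $W$, there are compactly supported smooth
functions $\chi:W\to[0,1]$, equal to $1$ on this subset, for which
$\int_W|d\chi\wedge\Om^{2n}|$ is arbitrarily small.
\end{prop*}
\begin{proof}
Put $N:=6n$ and apply Proposition \ref{3.2} with $K:=3N+5$. We use
$\Psi$ as a change of coordinates on a collar $SH\times[0,s_0]$ and write
$\Om$ for $\Psi^*\Om$. Then $|\Om|\leq Cs^{-3}$. For an invariant
function $g$ we have
$$
i_{Y_0}(dg\wedge\Om^{2n})=-2n\,dg\wedge i_{Y_0}\Om\wedge\Om^{2n-1}.
$$
Since $Y_0$ has no zeros, a form of top degree is bounded by a multiple
of its contraction with $Y_0$. Taking $g=s$ and $g=h$, we get
\begin{equation}\label{flux}
|ds\wedge\Om^{2n}|\leq Cs^{-N}(|dh|+s^K),\qquad
|dh\wedge\Om^{2n}|\leq Cs^{K-N}.
\end{equation}

Let $g_\delta$ be the truncation of $h-1$ at the values $\pm2\delta$.
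Green's formula on the collar gives
$\int\langle dg_\delta,dh\rangle\leq C\delta$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{level}
\int_{\{|h-1|<2\delta\}}|dh|\leq C\delta^{1/2}.
\end{equation}

Take a smooth function $a:\R\to[0,1]$ with $a=1$ on $[-1,1]$ and support
in $(-2,2)$. For small $\sigma,\delta>0$ put
$$
\chi:=1-a(s/\sigma)\,a((h-1)/\delta),
$$
extended by $1$ outside the collar. This equals $1$ for $s\geq2\sigma$.
Since $h=1$ on the boundary, $\chi$ vanishes near the boundary, so it has
compact support in $W$. By \eqref{flux} and \eqref{level},
$$
\int_W|d\chi\wedge\Om^{2n}|\leq
C\sigma^{-N-1}(\delta^{1/2}+\sigma^K)+C\delta^{-1}\sigma^{K-N}.
$$
For $\delta=\sigma^{2N+4}$, the right hand side is $O(\sigma)$.
\end{proof}

\subsection{Completeness and recurrence}\label{3.4}
We can now prove the substitute for Poincar\'e's theorem.

\begin{thm*}
Let $M$ be a compact strictly pseudoconvex CR manifold. Then the
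directions whose chain is complete and recurrent form a residual subset
of full measure in $\mathcal P_0TM$.
\end{thm*}
\begin{proof}
Let $\Sigma\subset W$ be a small compact disc transverse to $X$, endowed
with the measure $m=|\Om^{2n}|$. Let $\Sigma'\subset\Sigma$ be the set of
points whose forward orbit does not return to $\Sigma$. The forward
orbits of distinct points of $\Sigma'$ are disjoint, and on their union
$\vol$ is the product of $m$ and $dt$.

Compact sets have finite volume, so almost every one of these orbits
spends only a finite time in each compact set. Such an orbit eventually
leaves every compact set for good, since each visit to a compact set
takes a definite time in a slightly larger one. If $\chi$ has compact
support and $\chi=1$ on $\Sigma$, then $\chi$ drops from $1$ to $0$ along
this orbit. Hence
$$
m(\Sigma')\leq\int_W|(X\chi)\vol|,
$$
and Proposition \ref{3.3} implies $m(\Sigma')=0$. The same argument
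applies in backward time.

Choose countably many discs $\Sigma$ whose flow boxes form a basis of the
topology of $W$. Outside a null set, an orbit which meets one of these
discs has neither a first nor a last intersection with it. Each passage
through a flow box takes a definite time, so such an orbit is complete,
and it is recurrent. Finally, the recurrent points form a $G_\delta$
set, which is dense since it has full measure.
\end{proof}

The parameter $t$ is an affine parameter for the null geodesics of the
Fefferman metric. So almost every null geodesic of this compact
Lorentzian manifold is complete. There also is a local consequence.

\begin{cor*}
On any strictly pseudoconvex CR manifold, the directions whose maximal
chain converges to a point form a null set.
\end{cor*}
\begin{proof}
By Darboux's theorem, we can cover the manifold by countably many balls
from which the data $(\theta,J,\beta)$ extend to $S^{2n+1}$. The theorem
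applies to these extensions. A convergent chain eventually stays in one
of the balls, and it is not recurrent for the corresponding extension.
\end{proof}

\subsection{Approximate chains}\label{3.5}
In the next section we will use recurrence in the following form.

\begin{prop*}
Let $M$ be compact and connected, and let $\ep:W\to(0,\infty)$ be
continuous. Then any two points of $M$ lie on a smoothly embedded closed
transverse curve whose deviation satisfies $|c|<\ep$ along its lift.
\end{prop*}
\begin{proof}
Write $w\to w'$ if there is a smooth transverse curve with $|c|<\ep$,
whose lift runs from $w$ to $w'$, and which is a chain near both ends.
This relation is transitive. If $t>0$, then $w_1\to w_2$ for all $w_1$
near $w$ and $w_2$ near $\varphi_t(w)$. Indeed, the chains of $w_1$ and
$w_2$ are $C^2$--close to the chain of $w$ on the relevant interval, and
we can interpolate between them with a cut--off function.

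Fix $w$ and a small $t>0$. Then there are neighborhoods $U$ of $w$ and
$U_\pm$ of $\varphi_{\pm t}(w)$ such that $U_-\to U$ and $U\to U_+$ hold
for all pairs of points. By Theorem \ref{3.4}, there is a recurrent point
$w'$ with $\varphi_{\pm t}(w')\in U_\pm$. Its orbit passes through $U_+$
and later through $U_-$. Hence $w_1\to w_2$ for all $w_1,w_2\in U$.

Since $W$ is connected, $w_1\to w_2$ holds for all $w_1,w_2\in W$. This
gives a closed curve through the two given points. As $\dim M\geq3$, a
$C^2$--small perturbation makes it embedded and keeps it through these
points.
\end{proof}

\section{Connecting chains and closed chains}\label{4}
In this section, $M$ is a compact connected hypersurface and we use the
notation of \ref{2.3}. We write $|\Phi|_5(x)$ for the norm of the 5--jet
of $\Phi$ at $x$, and $\|\Phi\|_{C^5}$ for its maximum.

\subsection{Tubes}\label{4.1}
Let $\Gamma$ be a curve as in Proposition \ref{3.5}, parametrized by
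$t\in\R/\ell\Z$ with $\Gamma'=T+u(t)$. Write $\ep(t)$ for the value of
$\ep$ on its lift, so that $|c(t)|<\ep(t)$. Choose coordinates
$(t,z)$, $z\in\R^{2n}$, on a neighborhood of $\Gamma=\{z=0\}$, such that
the fields $\partial_a=\partial/\partial z^a$ form an orthonormal frame
of $H$ along $\Gamma$. The canonical bundle is trivial near $\Gamma$, so
we can put
$$
L_\Phi(t,z,p):=F_\Phi\big(\partial_t+\textstyle\sum p^a\partial_a\big).
$$
The graphs of the extremals of $L_\Phi$ are chains of $M_\Phi$. For $z=0$,
the Hessian of $L_0$ in $p$ is the identity. So there is $\nu>0$ such
that $L_\Phi$ is defined and uniformly convex in $p$ for
$|z|,|p|\leq4\nu$ and $\|\Phi\|_{C^4}\leq\nu$.

We extend the Lagrangian to all $(z,p)$ by replacing it with
$$
\chi(p)L_\Phi(t,\varpi(z),p)+Q(p).
$$
Here $\varpi$ is a compactly supported smooth map into the ball of radius
$4\nu$, which is the identity for $|z|\leq\nu$. The cut--off $\chi$
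equals $1$ for $|p|\leq2\nu$ and $0$ for $|p|\geq3\nu$. The function $Q$
is convex and vanishes for $|p|\leq\nu$. Its Hessian is bounded, and it
is so large for $|p|\geq2\nu$ that the sum is uniformly convex in $p$.
We keep the notation $L_\Phi$, as nothing has changed for
$|z|,|p|\leq\nu$.

The extended Lagrangian has quadratic growth, so minimizers with fixed
end points exist. They are smooth solutions of the Euler--Lagrange
equation, which we write as
$$
z''=f_\Phi(t,z,z').
$$
By \ref{2.3}, the difference $L_\Phi-L_0$ depends continuously on
$\Phi\in C^4$ in the supremum norm. Moreover, $f_\Phi=0$ for
$|p|\geq3\nu$, so there is a constant $A$ with $|f_\Phi|\leq A$ whenever
$\|\Phi\|_{C^4}\leq\nu$ and $\|\Phi\|_{C^5}\leq1$.

\begin{lemma*}
There are $r_0>0$ and $0<\nu_0\leq\nu$, depending on $\Gamma$, such that
the following hold for $r\leq r_0$, $\|\Phi\|_{C^4}\leq\nu_0$ and
$\|\Phi\|_{C^5}\leq1$.

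\noindent
(1) A solution with $|z|\leq r$ on an interval of length at least $\ell$
is a chain of $M_\Phi$.

\noindent
(2) If $|z|\leq r$ and $|p|^2\leq2Ar$, then
$|f_\Phi(t,z,p)-b\nabla_z(D\Phi)(t,z)|\leq2\ep(t)$.
\end{lemma*}
\begin{proof}
(1) From $|z|\leq r$ and $|z''|\leq A$ we get $|z'|\leq(2+A)\sqrt r$,
provided that $\sqrt r\leq\ell$. For small $r$, the solution therefore
stays in the region in which the Lagrangian was not changed.

\noindent
(2) Put $V:=-b(R_\Phi-R_0)$ and $\xi:=\partial_t+\sum p^a\partial_a$. Let
$\Phi\to0$ in $C^4$ with $\|\Phi\|_{C^5}\leq1$. By \eqref{FPhi}, we have
$L_\Phi=L_0+V\theta(\xi)$ up to terms which contribute $o(1)$ to the
Euler--Lagrange equation. By Lemma \ref{2.3}, we have $V\to0$ and
$dV=b\,d(D\Phi)+o(1)$, so $dV$ is bounded. Thus $f_\Phi-f_0$ is, up to
$o(1)$, the inverse Hessian of $L_0$ applied to the vector with
components
$$
dV(\partial_a)\theta(\xi)-dV(\xi)\theta(\partial_a).
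$$
For $z=p=0$, the Hessian is the identity, $\theta(\xi)=1$,
$\theta(\partial_a)=0$ and $f_0=-c(t)$. Since $|c(t)|<\ep(t)$, the claim
follows by continuity if $r_0$ and $\nu_0$ are small.
\end{proof}

We call $\Phi$ \textit{admissible} for $\Gamma$ if it satisfies the two
bounds in the lemma. Along $\Gamma$, the form $dz$ is an isometry on $H$
and maps $T$ to $-u(t)$. Shrinking $r_0$, we may therefore assume that
for $0<|z|\leq2r_0$ and all functions $g$ we have
\begin{equation}\label{thin}
|\nabla_zg|\leq2|dg|,\qquad
\big|d|z|\big|\leq2(1+|u(t)|),\qquad\big|d|z|\big|_H\geq\tfrac12.
\end{equation}

\subsection{Repelling walls}\label{4.2}
Fix a radius $r\leq r_0$. We call $\{|z|\leq r\}$ the \textit{tube} and
$\{|z|=r\}$ its \textit{wall}. A \textit{band} is the part of the wall
over a compact interval $I\subset\R/\ell\Z$. A curve $z(t)$ in the tube is
\textit{minimal} if it minimizes $\int L_\Phi\,dt$ among the $H^1$ curves
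in the tube with the same end points. Restrictions of minimal curves are
minimal.

Given $\tau>0$, we say that the band over $I$ is
$\tau$--\textit{repelling} for $\Phi$ if, for all $t_0\in I$, no minimal
curve on $[t_0-\tau,t_0+\tau]$ satisfies $|z(t_0)|=r$. This property can
be produced by the fifth derivatives of $\Phi$, but it is stable in
$C^4$. This is what will allow us to treat crossing walls one at a time.

\begin{lemma*}
Consider admissible functions $\Phi$.

\noindent
(1) Suppose that $\langle z,f_\Phi(t,z,p)\rangle>0$ whenever $(t,z)$ lies
in a given band and $|p|^2\leq2Ar$. Then this band is $\tau$--repelling
for all small $\tau$.

\noindent
(2) For a fixed band and fixed $\tau$, being $\tau$--repelling is an open
condition on $\Phi$ in the $C^4$ topology.

\noindent
(3) There is $\tau_0>0$, independent of $\Phi$, with the following
property. Suppose that the wall is covered by bands, each of which is
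$\tau$--repelling for some $\tau\leq\tau_0$. Then any two points of
$\{|z|\leq r/2\}$ are joined by a chain of $M_\Phi$, and there is a closed
chain which runs once around the tube.
\end{lemma*}
\begin{proof}
(1) For $(t,z)$ in a neighborhood of the band, the inequality
\begin{equation}\label{convex}
|p|^2+\langle z,f_\Phi(t,z,p)\rangle>0
\end{equation}
holds for all $p$. For $|p|^2\leq2Ar$ this follows by continuity, and
otherwise it follows from $|f_\Phi|\leq A$.

Let $z$ be minimal on $[t_0-\tau,t_0+\tau]$, and let $\zeta$ be an
unconstrained minimizer with the same end points. Since
$|\zeta''|\leq A$, we have $|\zeta|\leq r+A\tau^2$. Suppose that
$|\zeta|\geq r$ at some interior time. Then $|\zeta|$ has an interior
maximum with value at least $r$. But for small $\tau$, \eqref{convex}
says that $(|\zeta|^2)''>0$ at that time. So $|\zeta|<r$ at all interior
times. Thus $\zeta$ is a competitor for $z$, and $z$ is itself an
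unconstrained minimizer. Applying the argument to $z$ gives $|z(t_0)|<r$.

\noindent
(2) Suppose that $\Phi_j\to\Phi$ in $C^4$, and that $z_j$ is minimal for
$\Phi_j$ on $[t_j-\tau,t_j+\tau]$, with $t_j\in I$ and $|z_j(t_j)|=r$.
The $z_j$ are bounded in $H^1$. Passing to a subsequence, the $t_j$
converge, and the curves $z_j(t_j+\cdot)$ converge weakly and uniformly.
The Lagrangians converge uniformly, the action is lower semicontinuous,
and its minimal value depends continuously on the interval and the end
points. So the limit is minimal for $\Phi$ and touches the band at its
middle time.

\noindent
(3) Write the two points as $(t_1,z_1)$ and $(t_2,z_2)$ with
$\ell\leq t_2-t_1\leq2\ell$, and take a minimal curve between them.
Comparison with the linear curve bounds $\int|z'|^2dt$ independently of
the points and of $\Phi$. Hence there is $\tau_0<\ell/2$ such that $|z|<r$
within time $\tau_0$ of either end. At all other times, $|z|<r$ because
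the bands are repelling. So the curve solves the Euler--Lagrange
equation, and it is a chain by Lemma \ref{4.1}. To obtain the closed
chain, minimize among the $\ell$--periodic curves in the tube and argue
in the same way.
\end{proof}

\subsection{}\label{4.3}
We now come to the main result of the paper.

\begin{thm*}
Let $M$ be a compact connected strictly pseudoconvex hypersurface in a
complex manifold, and let $\delta>0$. Then every $C^5$--neighborhood of
$M$ contains a nonempty $C^5$--open set of hypersurfaces with the
following properties.
\begin{enumerate}
\item Any two points are joined by a chain.
\item Every point has distance less than $\delta$ from a closed chain.
\end{enumerate}
In particular, among the smooth compact connected strictly pseudoconvex
hypersurfaces, those on which any two points are joined by a chain and
which have a closed chain contain a $C^5$--open and $C^5$--dense set.
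\end{thm*}
\begin{proof}
We first describe the perturbation used for a single band. Fix a
compactly supported smooth function $g$ with $g(s)=s^5$ near $0$. Given a
tube of radius $r$ and a smooth function $a\geq0$ supported near its
wall, put
$$
\phi:=b^{-1}a\,\eta^5g\big((|z|-r)/\eta\big).
$$
As $\eta\to0$, we have $\phi\to0$ in $C^4$, and \eqref{thin} gives
\begin{equation}\label{size}
|\phi|_5\leq C_1a\,(1+|u(t)|)^5+O(\eta),
\end{equation}
with a constant $C_1$ depending only on $n$ and $g$. On the wall, the
4--jet of $\phi$ vanishes and $b\,d(D\phi)=30a\,|d|z||_H^4\,d|z|$. Hence
\begin{equation}\label{push}
\langle z/r,\,b\nabla_z(D\phi)\rangle\geq a\qquad\text{on the wall}.
\end{equation}
By \eqref{thin}, there also is a constant $C_0\geq4$, depending only on
$M$, such that in every tube
\begin{equation}\label{old}
|b\nabla_z(D\Phi)|\leq C_0|\Phi|_5.
\end{equation}
Define $\kappa(u):=1+C_0C_1(1+|u|)^5$ on $W$ and put $q:=4n+2$. Let
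$\ep_0>0$ be so small that $q2^q\ep_0<1$. We will construct a suitable
$\Phi$ with $\|\Phi\|_{C^5}\leq q2^q\ep_0$.

\smallskip
\textit{Choice of the tubes.} Apply Proposition \ref{3.5} with the
function
$$
\ep(u):=\ep_0\big(2\kappa(u)\big)^{-q}.
$$
For each pair of points we get a curve $\Gamma$ through them and a radius
$r_0$ as in \ref{4.1}. We take $r_0$ so small that the cross sections of
the tube have diameter less than $\delta/2$. By compactness, finitely
many of these curves suffice to cover $M\times M$ by the sets
$\{|z|<r_0/4\}\times\{|z|<r_0/4\}$.

For each of these curves choose a radius $r\in(r_0/2,r_0)$. We do this in
such a way that no point lies on more than $2n+1$ walls. Almost every
choice works, since a smooth map from an open subset of $M$ to
$\R^{2n+2}$ has an image of measure zero. From now on, ``admissible''
refers to all these curves at once.

Cut the circles $\R/\ell\Z$ into short intervals. This cuts the walls
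into bands $P_1,\dots,P_m$, and each point lies on at most $q$ bands.
Choose smooth functions $\chi_k:M\to[0,1]$ with $\chi_k=1$ on $P_k$,
supported so close to $P_k$ that at each point at most $q$ of them are
nonzero. If the intervals are short and the supports are small, there are
constants $\kappa_k\geq1$ with
$$
\kappa(u(t))\leq\kappa_k\leq2\kappa(u(t))\qquad\text{on the support of }\chi_k,
$$
where $t$ and $u(t)$ refer to the tube of $P_k$. Put
$\ep_k:=\ep_0\kappa_k^{-q}$, so that $\ep(t)\leq\ep_k$ on $P_k$. We number
the bands in such a way that $\kappa_1\geq\kappa_2\geq\dots\geq\kappa_m$.

\smallskip
\textit{The total size.} Define smooth functions on $M$ by $e_0:=0$ and
$$
e_k:=e_{k-1}+\chi_k\kappa_k(\ep_k+e_{k-1}).
$$
The ordering of the bands and the bound on the multiplicity give
\begin{equation}\label{total}
e_k\leq e_m=\sum_j\chi_j\kappa_j\ep_j\prod_{i>j}(1+\chi_i\kappa_i)
\leq\sum_j\chi_j\kappa_j\ep_j(2\kappa_j)^{q-1}\leq q2^{q-1}\ep_0.
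\end{equation}
Note that this bound does not depend on the number of tubes. Put
$\vartheta:=\min_k\ep_k/C_0\leq\ep_0$.

\smallskip
\textit{The induction.} We construct functions $\Phi_0=0,\Phi_1,\dots,\Phi_m$
and numbers $\tau_k>0$ with the following properties.
\begin{enumerate}
\item[(a)] $|\Phi_k|_5<e_k+\vartheta$ on $M$, and $\|\Phi_k\|_{C^4}<\nu_0$
for each of the curves.
\item[(b)] For $j\leq k$, the band $P_j$ is $\tau_j$--repelling for
$\Phi_k$, and $\tau_j$ is at most the number $\tau_0$ of its tube.
\end{enumerate}
By \eqref{total}, condition (a) implies
$\|\Phi_k\|_{C^5}\leq q2^q\ep_0<1$, so $\Phi_k$ is admissible.

Given $\Phi_{k-1}$, let $\phi$ be the function above for the tube of $P_k$
and
$$
a:=\chi_k(4\ep_k+C_0e_{k-1}),
$$
and put $\Phi_k:=\Phi_{k-1}+\phi$. By \eqref{size}, we have
$|\phi|_5\leq e_k-e_{k-1}+O(\eta)$. Moreover, $\phi\to0$ in $C^4$ as
$\eta\to0$. So for small $\eta$ condition (a) holds, and by part (2) of
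Lemma \ref{4.2}, condition (b) continues to hold for $j<k$. For
$(t,z)\in P_k$ and $|p|^2\leq2Ar$, we combine Lemma \ref{4.1} with
\eqref{push} and \eqref{old} to get
$$
\langle z/r,f_{\Phi_k}(t,z,p)\rangle\geq
(4\ep_k+C_0e_{k-1})-C_0(e_{k-1}+\vartheta)-2\ep_k\geq\ep_k>0.
$$
By part (1) of Lemma \ref{4.2}, we can choose $\tau_k$ so that (b) also
holds for $j=k$. This completes the induction.

\smallskip
All $\Phi$ in a $C^5$--neighborhood of $\Phi_m$ are admissible, and by
part (2) of Lemma \ref{4.2} we may assume that all the bands are
repelling for them. Any two points of $M$ lie in $\{|z|\leq r/2\}$ for one
of the tubes. So part (3) of that lemma proves (1) and (2) for $M_\Phi$.
Since $\ep_0$ can be arbitrarily small, the theorem follows.
\end{proof}

\section{Counterexamples}\label{5}
We show that genericity cannot be dropped from part (1) of Theorem
\ref{4.3}, and that strict pseudoconvexity cannot be dropped from Theorem
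\ref{3.4}.

\subsection{Convex domains}\label{5.1}
In the setting of \ref{2.3}, take the unit sphere in $\C^{n+1}$ with
$\rho=\log|Z|^2$ and the radial projection. Put $\mu:=|Z_0|^2/|Z|^2$. For
$\Phi=\psi(\mu)$, the hypersurface $M_\Phi$ bounds a Reinhardt domain. The
idea is that a level set of $\mu$ on which $R$ is large can only be
reached by chains which are too tightly wound to travel far.

For an integer $\Lambda>0$, let $\mathcal F_\Lambda$ be the Fej\'er kernel
of period $1$. This is a nonnegative trigonometric polynomial with mean
value $1$ and $\mathcal F_\Lambda(0)=\Lambda$. Let $\mathcal Q$ be a
trigonometric polynomial with $\mathcal Q''''=1-\mathcal F_\Lambda$. Given
a smooth function $\zeta:[0,1]\to[0,1]$, put
$$
\psi(\mu):=k^{-4}\zeta(\mu)\mathcal Q(k\mu).
$$
For fixed $\Lambda$ and $k\to\infty$, this tends to $0$ in $C^3$ and is
bounded in $C^4$.

\begin{lemma*}
Let $0<\delta<1/10$. If $\Lambda$ is large and $k$ is large in terms of
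$\Lambda$ and $\zeta$, then $R_\Phi>0$ and the following holds. Suppose
that a chain meets a level $\mu=\mu_0$ with $k\mu_0\in\Z$,
$\delta\leq\mu_0\leq1-\delta$ and $\zeta(\mu_0)=1$. Then $\mu$ varies by
at most $\delta$ along this chain.
\end{lemma*}
\begin{proof}
On the sphere, $R_0=n(n+1)$ and $\frac12|d\mu|_H^2=\mu(1-\mu)$. By Lemma
\ref{2.3},
$$
R_\Phi=n(n+1)+\zeta(\mu)\mu^2(1-\mu)^2(\mathcal F_\Lambda(k\mu)-1)+o(1)
\qquad(k\to\infty).
$$
So for large $k$ we have $R_\Phi>0$ everywhere and
$R_\Phi\geq\delta^2\Lambda/4$ on the levels in question.

We drop the index $\Phi$ and define $\beta$ using
$dZ_0\wedge\dots\wedge dZ_n$. The standard torus multiplies this form by
constants, so it preserves $\theta$, $\beta$ and $F$. The generator of
$Z\mapsto e^{it}Z$ preserves $\theta$, and $\theta$ takes the value $1$ on
it, so it is the Reeb field $T$. The generator $S$ of the rotation of
$Z_0$ satisfies
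$$
\theta(S)=\mu+\mu(1-\mu)\psi'(\mu).
$$
By \ref{2.2}, the quantities
\begin{gather*}
E:=-(\lambda+\beta)(T)=\tfrac12|u|^2+bR-\beta^\circ(T),\\
(\lambda+\beta)(S)=\langle u,S_H\rangle-(E+\beta^\circ(T))\theta(S)+\beta^\circ(S)
\end{gather*}
are constant along chains. The forms $\theta$ and $\beta^\circ$ and the
field $S_H$ depend only on the 3--jet of $\Phi$. So for large $k$ they are
bounded by a constant independent of $\Lambda$. We denote such constants
by $C$.

If the chain meets one of the given levels, then
$E\geq b\delta^2\Lambda/4-C$. Since $R>0$, we have $|u|^2\leq2E+C$ along
the whole chain. For $E\geq1$, the second conservation law then shows that
$\theta(S)$ varies by at most $CE^{-1/2}$. This is less than $\delta/2$ for
large $\Lambda$. Finally, $|\theta(S)-\mu|<\delta/4$ for large $k$.
\end{proof}

\begin{thm*}
For all $n\geq1$ and $\delta>0$ there is a strictly convex Reinhardt
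domain in $\C^{n+1}$ with real analytic boundary, arbitrarily
$C^3$--close to the ball, such that $|Z_0|^2/|Z|^2$ varies by at most
$3\delta$ along each chain of the boundary. The boundary admits a contact
form of positive Tanaka--Webster scalar curvature.
\end{thm*}
\begin{proof}
We may assume $\delta<1/10$. Apply the lemma with $\zeta=1$ and
$k>1/\delta$. If $\mu$ varied by more than $3\delta$ along a chain, then
this chain would meet one of the levels in the lemma, which is a
contradiction. Strict convexity follows from closeness to the ball.
\end{proof}

As $\delta\to0$, the proportion of the pairs of points which are joined by
a chain tends to zero. Moreover, a broken chain from $\{\mu=0\}$ to
$\{\mu=1\}$ needs at least $1/(3\delta)$ pieces. The examples also show
that the pseudo--Einstein condition cannot be omitted from the
connectivity theorem of \cite{CMMM}. Conversely, that theorem applies to
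all hypersurfaces which are $C^4$--close to the sphere, so $C^3$ cannot
be replaced by $C^4$ above.

\subsection{}\label{5.2}
The construction can be localized.

\begin{cor*}
Let $M$ be a strictly pseudoconvex hypersurface and $U$ an open set which
meets it. By an arbitrarily $C^3$--small perturbation supported in $U$,
one can achieve that all chains which meet a certain nonempty open subset
of the hypersurface stay in $U$. In particular, among the compact connected
strictly pseudoconvex hypersurfaces, those with two points not joined by a
chain are dense in the $C^3$ topology and nowhere dense in the $C^5$
topology.
\end{cor*}
\begin{proof}
By \cite{CM}, there are holomorphic coordinates around a point of
$M\cap U$ in which $M$ agrees with the sphere up to terms of order four.
Cutting off these terms is a $C^3$--small perturbation, after which $M$
contains an open piece of the sphere. Choose a small circle in this piece
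which is cut out by a complex line. Applying an automorphism of the ball,
we may assume that this circle is $\{\mu=1\}$. Then the piece contains
$\{\mu\geq1-6\delta\}$ for some small $\delta$.

Replace this set by the corresponding part of the hypersurface $M_\Phi$
from Lemma \ref{5.1}, with $\zeta$ supported in $(1-5\delta,1-\delta)$ and
$\zeta=1$ on $[1-4\delta,1-2\delta]$. By that lemma, no chain runs from
$\{\mu>1-\delta\}$ to $\{\mu\leq1-5\delta\}$. This proves the first claim.
The second one follows from it and from Theorem \ref{4.3}.
\end{proof}

\subsection{Indefinite signature}\label{5.3}
The description of chains in \ref{2.1} is valid in any signature. Our
examples are quotients by a dilation, like those in \cite{BS} and
\cite{CCM}, of a stabilized Winkelmann hypersurface.

\begin{thm*}
For all $p,q\geq1$ there is a compact CR manifold of signature $(p,q)$ on
which almost every chain is incomplete in both directions.
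\end{thm*}
\begin{proof}
Consider $N=\{\operatorname{Im}w=\phi(z)\}\subset\C^{n+1}$, where
$n=p+q$ and
$$
\phi=z_1\bar z_2+z_2\bar z_1+|z_1|^4+\textstyle\sum_{j\geq3}\pm|z_j|^2,
$$
with the signs chosen to give signature $(p,q)$. The dilation
$(z_1,z_2,z_j,w)\mapsto(2z_1,8z_2,4z_j,16w)$ preserves $N$, and the
quotient $M$ of $N\setminus\{0\}$ by the group it generates is compact.
The dilation multiplies
$\theta=\frac12d\operatorname{Re}w+\operatorname{Im}\partial\phi$ by $16$.
Hence a contact form on $M$ lifts to $\theta/\varrho$, where the positive
function $\varrho$ is also multiplied by $16$. In particular,
$\varrho\geq C^{-1}|z_2|^{4/3}$.

On $N$, the Tanaka--Webster connection of $\theta$ is the Chern connection
of $(\phi_{j\bar k})$. The determinant of this matrix is constant, so
$\beta=0$. Therefore $E=\frac12\langle z',z'\rangle$ is constant along
each chain of $N$, and the Euler--Lagrange equation of \eqref{F} reads
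$\nabla_{z'}z'=iEz'$. Its first two components are
$$
z_1''=iEz_1',\qquad z_2''-iEz_2'=-4\bar z_1(z_1')^2.
$$
For almost every initial direction, we have $E\neq0$ and $z_1'\neq0$, and
the chain misses the origin. Then $z_1=a_0+a_1e^{iEt}$ with $a_1\neq0$.
The second equation is resonant, and
$$
z_2=-4iE|a_1|^2a_1\,t\,e^{iEt}+O(1)\qquad(t\to\pm\infty).
$$
Hence $\int_\R dt/\varrho<\infty$. This integral is the total parameter
length of the maximal chain in $M$.
\end{proof}

\subsection*{Remark}
The same happens for the Lagrangean contact structures studied in
\cite{CZ}, even in the flat case. On $\R^{2n+1}$ with
$\theta=dy-p\cdot dx$, almost every chain satisfies $x=x_0+x_1e^{Et}$ and
$p=p_0+p_1e^{-Et}$ with $E$, $x_1$ and $p_1$ nonzero. So it is incomplete
in the quotient of $\R^{2n+1}\setminus\{0\}$ by the dilation
$(x,p,y)\mapsto(2x,2p,4y)$. Among the torsion free structures treated in
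\cite{CZ}, Theorem \ref{3.4} thus holds exactly for the strictly
pseudoconvex type.

\end{document}
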